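\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\UC}{\partial\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathfrak U}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\di}{\mathrm d}
\renewcommand{\Re}{\mathop{\mathsf{Re}}}
\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Parametric representation: a short proof]{A short proof of the parametric representation of univalent self-maps with boundary regular fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loewner's method recovers the semigroup of normalized conformal self-maps of the unit disk from a convex cone of time-dependent vector fields. Gumenyuk showed that this remains true when finitely many boundary regular fixed points, and possibly the Denjoy--Wolff point, are prescribed. We give a short proof, valid for any number of fixed points and any position of the Denjoy--Wolff point. The image domain is enlarged one sector at a time, by a rule that keeps the boundary points almost fixed, and Julia's inequality allows us to pass to the limit. The same argument covers countably many fixed points.
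\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sum of univalent functions need not be univalent, whereas a composition always is. Loewner's parametric method~\cite{Loewner} uses compositions to recover some linear structure. Every univalent self-map $\varphi$ of the disk $\D:=\{z:|z|<1\}$ with $\varphi(0)=0$ and $\varphi'(0)>0$ is obtained by integrating a Loewner--Kufarev equation
$$
\frac{\di w}{\di t}=-w\,p(w,t),\qquad \Re p\ge0,
$$
and the right-hand sides of these equations form a convex cone. Goryainov carried this approach over to several other semigroups of conformal maps, see the survey~\cite{GorSurvey}. Bracci, Contreras and D\'\i az-Madrigal~\cite{BCM} provided a general framework for it.

Let $\U$ be the semigroup of all univalent self-maps of $\D$. For $F\subset\UC$, let $\U[F]$ consist of those $\varphi\in\U$ that have a boundary regular fixed point at each point of~$F$. For $\tau\in\overline\D\setminus F$, let $\U_\tau[F]$ consist of $\id_\D$ and the elements of $\U[F]$ with Denjoy--Wolff point~$\tau$. The terminology is recalled in Sect.~\ref{S_prelim}. Our aim is a short proof of the following theorem.

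\begin{theorem}\label{TH_main}
For every finite set $F\subset\UC$ and every $\tau\in\overline\D\setminus F$, the semigroups $\U[F]$ and $\U_\tau[F]$ admit Loewner-type parametric representation.
\end{theorem}

The semigroup $\U_0[\{1\}]$ was treated by Goryainov~\cite{GorBRFP}, after early work of Unkelbach~\cite{Unk40}. The main theorem of Gumenyuk's paper~\cite{G1} covers three cases: $\U[F]$ with $\Card(F)\le3$; $\U_\tau[F]$ with $\tau\in\UC$ and $\Card(F)\le2$; and $\U_\tau[F]$ with $\tau\in\D$ and any finite~$F$. He settled the remaining cases in~\cite{G2}. For applications, see~\cite{GP,CDG20}.

The difficulty is to enlarge $\varphi(\D)$ continuously to $\D$ without letting the fixed points move. In~\cite{G1,G2} the disk is cut into $n=\Card(F)$ sectors, and a family of domains is built with one parameter for each sector. Its Lipschitz regularity rests on Renggli's inequality for logarithmic capacity~\cite{Renggli}. The parameters are then eliminated one after another, so that the fixed point conditions hold exactly. This requires the theory of contact points of evolution families from~\cite{BCDG}. A boundary Denjoy--Wolff point needs a separate argument, with a three-point version of Loewner's Lemma and, in~\cite{G2}, Aleksandrov--Clark measures.

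We keep three ideas from~\cite{G1}: the reduction to an embedding problem, the sectors, and the use of Loewner's Lemma to compare their arcs. The simplification is that we do not solve the fixed point conditions. We enlarge the domain in a sector whose arc is long enough, until that arc is too short by~$\delta$, and then we change sector. After finitely many moves the disk is filled, and the fixed points have never been displaced by more than~$n\delta$. Julia's inequality provides both the limit as $\delta\to0$ and its regularity in time. The same limit takes care of a boundary Denjoy--Wolff point, because an explicit small perturbation moves that point into~$\D$. None of the other tools listed above is needed.

Alternating growth followed by a limit is also the idea of the bang-bang method of Roth and Schlei\ss inger~\cite{RS} for the multiple-slit equation. They switch at prescribed times, whereas here the current domain determines when to switch.

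Sect.~\ref{S_prelim} lists the standard results that we use. In Sect.~\ref{S_reform}, Theorem~\ref{TH_main} is reduced to an embedding theorem, which is proved in Sect.~\ref{S_proof}; the main step is Lemma~\ref{LM_main}. Sect.~\ref{S_countable} extends the result to countable sets~$F$.

\section{Preliminaries}\label{S_prelim}

\subsection{Contact points and fixed points}
Convergence of holomorphic maps always means locally uniform convergence. For $g\in\Hol(\D,\D)$ and $\sigma\in\UC$, we write $g(\sigma)$ and $g'(\sigma)$ for the angular limit and the angular derivative. If both exist, with $|g(\sigma)|=1$ and $g'(\sigma)$ finite, then $\sigma$ is a \textsl{regular contact point} of~$g$. If also $g(\sigma)=\sigma$, it is a \textsl{boundary regular fixed point} (BRFP). Put
$$
h_\zeta(z):=\frac{|1-\overline\zeta z|^2}{1-|z|^2},\qquad \zeta\in\overline\D,\quad z\in\D.
$$
The following classical facts can be found, \textit{e.g.}, in~\cite[\S1.2]{Abate}.

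\begin{result}[Julia, Wolff, Carath\'eodory]\label{TH_J}
Let $g\in\Hol(\D,\D)$, $\sigma,\xi\in\UC$ and $0<a<+\infty$.
\begin{itemize}
\item[(i)] The inequality
\begin{equation}\label{EQ_J}
h_\xi\circ g\le a\,h_\sigma
\end{equation}
holds in $\D$ if and only if $\sigma$ is a regular contact point of $g$ with $g(\sigma)=\xi$ and $|g'(\sigma)|\le a$. In that case $\sigma\overline\xi g'(\sigma)>0$.
\item[(ii)] If $z_k\to\sigma$, $g(z_k)\to\xi$ and $(1-|g(z_k)|)/(1-|z_k|)\to a$, then \eqref{EQ_J} holds. At a regular contact point $\sigma$, the radial limit of $(1-|g(z)|)/(1-|z|)$ is $|g'(\sigma)|$.
\item[(iii)] If $g\ne\id_\D$, then exactly one point $\tau\in\overline\D$ satisfies $h_\tau\circ g\le h_\tau$.
\end{itemize}
\end{result}

The point in (iii) is the \textsl{Denjoy--Wolff point} of $g$. For $\tau\in\D$ the inequality in (iii) means that $g(\tau)=\tau$. For $\tau\in\UC$ it means that $\tau$ is a BRFP with $g'(\tau)\le1$. Thus $g'(\sigma)>1$ at every BRFP $\sigma\ne\tau$.

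\begin{result}[Loewner's Lemma {\cite[Hilfssatz~I]{Loewner}}]\label{TH_L}
Suppose that $g\in\Hol(\D,\D)$ fixes the origin and has a continuous extension to an open arc $L\subset\UC$ that maps $L$ into $\UC$. Then $g(L)$ is at least as long as $L$.
\end{result}

\subsection{Evolution families and parametric representation}
A holomorphic function $G:\D\to\C$ is an \textsl{infinitesimal generator} if all solutions of $\di w/\di t=G(w)$ in $\D$ exist for all $t\ge0$. Its flow is the \textsl{one-parameter semigroup} generated by~$G$.

A \textsl{Herglotz vector field} is a function $G_t(z)$ of $z\in\D$ and $t\ge0$, measurable in~$t$, with two properties: $G_t$ is a generator for a.e.~$t$, and on each compact subset of $\D$, $|G_t|$ is bounded by a locally integrable function of~$t$. Generators form a convex cone~\cite[Theorem~1.4.15]{Abate}, and hence so do Herglotz vector fields.

\begin{definition}[\cite{BCM}]
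Maps $\varphi_{s,t}\in\Hol(\D,\D)$, $0\le s\le t$, form an \textsl{evolution family} if for $0\le s\le u\le t$:
\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id_\D$;
\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$;
\item[EF3.] $|\varphi_{s,t}(z)-\varphi_{s,u}(z)|\le\int_u^tk_z(x)\,\di x$ for each $z\in\D$, where the function $k_z$ depends only on $z$ and is locally integrable on $[0,+\infty)$.
\end{itemize}
\end{definition}

A family given only for $0\le s\le t\le1$ will be extended by $\varphi_{s,t}:=\varphi_{\min(s,1),\min(t,1)}$.

\begin{result}[{\cite[Theorems~1.1, 4.4, Corollary~6.3]{BCM}}]\label{TH_BCM}
For every Herglotz vector field $G$, the problem
\begin{equation}\label{EQ_ODE}
\frac{\di}{\di t}\varphi_{s,t}(z)=G_t\big(\varphi_{s,t}(z)\big)\quad\text{for a.e. }t\ge s,\qquad\varphi_{s,s}(z)=z,
\end{equation}
has a unique locally absolutely continuous solution, and $(\varphi_{s,t})$ is an evolution family. Every evolution family arises in this way and consists of univalent maps.
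\end{result}

\begin{definition}[\cite{G1}]
A semigroup $\mathfrak S\subset\U$ \textsl{admits Loewner-type parametric representation} if some convex cone $\mathcal M$ of Herglotz vector fields satisfies:
\begin{itemize}
\item[LPR1.] if $G\in\mathcal M$, then for a.e.~$t$ the one-parameter semigroup generated by $G_t$ lies in $\mathfrak S$;
\item[LPR2.] the evolution family of each $G\in\mathcal M$ lies in $\mathfrak S$;
\item[LPR3.] each $\varphi\in\mathfrak S$ belongs to the evolution family of some $G\in\mathcal M$.
\end{itemize}
\end{definition}

As in~\cite{G1}, the starting point is the classical representation, which involves no boundary fixed points; see~\cite[pp.~69--70]{Aleksandrov} or~\cite[p.~164, Problem~3]{Pommerenke}.

\begin{result}\label{TH_cl}
If $\psi\in\U$, $\psi(0)=0$ and $\psi'(0)>0$, then $\psi=\psi_{0,1}$ for an evolution family $(\psi_{s,t})$, continuous in $(s,t)$, with $\psi_{s,t}(0)=0$ and $\psi_{s,t}'(0)>0$.
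\end{result}

\section{Reformulation as an embedding problem}\label{S_reform}

Following~\cite{G1,G2}, we derive Theorem~\ref{TH_main} from the next statement.

\begin{theorem}\label{TH_emb}
Let $F\subset\UC$ be finite and let $\tau\in\overline\D\setminus F$. Every $\varphi\in\U_\tau[F]$ equals $\varphi_{0,1}$ for some evolution family $(\varphi_{s,t})\subset\U_\tau[F]$.
\end{theorem}

To define the cones we use the infinitesimal form of Julia's inequality, known from the theory of one-parameter semigroups~\cite{ES,BCMpluri}.

\begin{proof}[Proof of Theorem~\ref{TH_main}, assuming Theorem~\ref{TH_emb}]
Let
$$D_\zeta G_t:=2\Re\big(G_t\,\partial_z\log h_\zeta\big)$$
be the derivative of $\log h_\zeta$ along $G_t$. Denote by $\mathcal M[F]$ the set of Herglotz vector fields $G$ such that, for each $\sigma\in F$ and some locally integrable function $\lambda_\sigma$,
$$
D_\sigma G_t\le\lambda_\sigma(t)\quad\text{in $\D$, for a.e. }t\ge0.
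$$
Denote by $\mathcal M_\tau[F]$ the subset on which also $D_\tau G_t\le0$ in $\D$ for a.e.~$t$. Both sets are convex cones.

Integration along the solutions of~\eqref{EQ_ODE} turns these conditions into
$$
h_\sigma\circ\varphi_{s,t}\le\exp\Big(\int_s^t\lambda_\sigma(x)\,\di x\Big)h_\sigma\qquad\text{and}\qquad h_\tau\circ\varphi_{s,t}\le h_\tau,
$$
respectively. By Theorem~\ref{TH_J}, this gives LPR2 for both semigroups. The same argument for the autonomous field $G_{t_0}$, for a.e.~$t_0$, gives LPR1.

For LPR3, let $\varphi\in\U_\tau[F]$, and let $G$ be the vector field of the family in Theorem~\ref{TH_emb}. Fix $\zeta\in F\cup\{\tau\}$. Put $\Lambda(t):=\log\varphi_{0,t}'(\zeta)$ if $\zeta\in F$, and $\Lambda:=0$ if $\zeta=\tau$. By the chain rule (Lemma~\ref{LM_chain} below), $\Lambda$ is non-decreasing, so $\Lambda'$ exists a.e.\ and is locally integrable. By Theorem~\ref{TH_J}, the function $t\mapsto\log h_\zeta(\varphi_{s,t}(z))-\Lambda(t)$ is non-increasing. Hence, for all $t$ outside one null set,
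$$
D_\zeta G_t\big(\varphi_{s,t}(z)\big)\le\Lambda'(t)
$$
for all rational $s\in[0,t)$ and all $z$ in a countable dense subset of $\D$. Letting $s\to t$ and using continuity in $z$, we get $D_\zeta G_t\le\Lambda'(t)$ in $\D$. Thus $G\in\mathcal M_\tau[F]$.

Finally, a map $\varphi\in\U[F]\setminus\{\id_\D\}$ with Denjoy--Wolff point $\zeta$ lies in $\U_\zeta[F\setminus\{\zeta\}]$, and $\mathcal M_\zeta[F\setminus\{\zeta\}]\subset\mathcal M[F]$. So LPR3 holds for $\U[F]$ as well.
\end{proof}

\section{Proof of the embedding theorem}\label{S_proof}

\subsection{Lemmas}
The first three lemmas are direct consequences of Theorem~\ref{TH_J}. We begin with the chain rule and its converse. They are known, and the argument for the converse is essentially that of~\cite[Lemma~5.1]{G1}.

\begin{lemma}\label{LM_chain}
Let $f,g\in\Hol(\D,\D)$. Then $\sigma$ is a regular contact point of $f\circ g$ if and only if $\sigma$ is one of $g$ and $\xi:=g(\sigma)$ is one of $f$. In that case $(f\circ g)(\sigma)=f(\xi)$ and $|(f\circ g)'(\sigma)|=|f'(\xi)|\,|g'(\sigma)|$.
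\end{lemma}

\begin{proof}
Composing the inequalities~\eqref{EQ_J} for $f$ and $g$ gives the ``if'' part, the value of $(f\circ g)(\sigma)$, and the bound $|(f\circ g)'(\sigma)|\le|f'(\xi)|\,|g'(\sigma)|$. Conversely, if $\sigma$ is a regular contact point of $f\circ g$, then
$$
\frac{1-|g(z)|}{1-|z|}\cdot\frac{1-|f(g(z))|}{1-|g(z)|}\to|(f\circ g)'(\sigma)|
$$
as $z\to\sigma$ radially. By the Schwarz Lemma, both factors are bounded away from zero. So along some sequence they have finite limits $a$ and $b$, and $g(z)$ tends to a point $\xi\in\UC$. By Theorem~\ref{TH_J}, $\sigma$ and $\xi$ are regular contact points of $g$ and $f$, with $g(\sigma)=\xi$ and $|g'(\sigma)|\,|f'(\xi)|\le ab=|(f\circ g)'(\sigma)|$.
\end{proof}

Angular derivatives are in general only lower semicontinuous. For the factors of a composition more can be said.

\begin{lemma}\label{LM_cont}
Let $f_m\to f$ and $g_m\to g$, where all maps belong to $\Hol(\D,\D)$. Suppose that $\sigma$ is a regular contact point of $f\circ g$ and of each $f_m\circ g_m$, and that $|(f_m\circ g_m)'(\sigma)|\to|(f\circ g)'(\sigma)|$. Then $g_m(\sigma)\to g(\sigma)$ and $|g_m'(\sigma)|\to|g'(\sigma)|$.
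\end{lemma}

\begin{proof}
Put $\xi_m:=g_m(\sigma)$, $a_m:=|g_m'(\sigma)|$ and $b_m:=|f_m'(\xi_m)|$. By~\eqref{EQ_J} at $z=0$, the numbers $a_m$ and $b_m$ are bounded away from zero. Their product converges, so they are bounded. Take any subsequence along which $\xi_m\to\xi$, $a_m\to a$, $b_m\to b$ and $f_m(\xi_m)$ converges. Passing to the limit in~\eqref{EQ_J}, we get $g(\sigma)=\xi$, $|g'(\sigma)|\le a$ and $|f'(\xi)|\le b$. But $ab=|g'(\sigma)|\,|f'(\xi)|$ by Lemma~\ref{LM_chain}. Hence $a=|g'(\sigma)|$.
\end{proof}

The next estimate comes from applying Julia's inequality to $g(z)/z$, a device that goes back to Unkelbach~\cite{Unk38}. That the derivative at one BRFP controls regularity in time was observed in~\cite{GorDiff} and~\cite[Theorem~3]{G1}. Here it matters that the bound stays finite when $\tau$ approaches $\UC\setminus\{\sigma\}$.

\begin{lemma}\label{LM_est}
If $g\in\Hol(\D,\D)$ fixes $\tau\in\D$ and has a BRFP at $\sigma$, then
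$$
|g(z)-z|\le\frac{8\,(g'(\sigma)-1)}{|\sigma-\tau|^2}\,h_\sigma(z),\qquad z\in\D.
$$
\end{lemma}

\begin{proof}
Assume that $g\ne\id_\D$. Put $b(z):=(z-\tau)/(1-\overline\tau z)$ and $q:=(b\circ g)/b$. Then $|q|\le1$ by the Schwarz Lemma, $q(\sigma)=1$, and
$$
|q'(\sigma)|=|b'(\sigma)|\,(g'(\sigma)-1)=\frac{1-|\tau|^2}{|\sigma-\tau|^2}\,(g'(\sigma)-1)>0.
$$
So $q\in\Hol(\D,\D)$. Since $1-|q|^2\le2|1-q|$, inequality~\eqref{EQ_J} for $q$ gives $|1-q|\le2|q'(\sigma)|\,h_\sigma$. It remains to note that
$$|1-q(z)|\ge|b(g(z))-b(z)|\ge\tfrac14(1-|\tau|^2)\,|g(z)-z|.$$
\end{proof}

In the last two lemmas $F$ is finite and non-empty. First we move the Denjoy--Wolff point into the disk. The perturbation is one Euler step for a generator of the kind used in~\cite{GorSurvey} and~\cite[Example~3.1]{G1}.

\begin{lemma}\label{LM_appr}
Let $\tau\in\overline\D\setminus F$ and $\varphi\in\U_\tau[F]$. There are maps $\varphi_m\in\U[F]\setminus\{\id_\D\}$, each with a fixed point in $\D$, such that $\varphi_m\to\varphi$ and $\varphi_m'(\sigma)\to\varphi'(\sigma)$ for all $\sigma\in F$.
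\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, put
$$
\chi_\varepsilon(z):=z\Big(1-\frac{\varepsilon}{p(z)}\Big),\qquad p(z):=1+\sum_{\sigma\in F}\frac{\sigma+z}{\sigma-z}.
$$
Since $\Re p\ge1$ on $\overline\D\setminus F$, the function $\chi_\varepsilon$ is holomorphic on $\overline\D$ and maps $\overline\D\setminus F$ into $\D$. It fixes each $\sigma\in F$, with $\chi_\varepsilon'(\sigma)=1+\varepsilon/2$. For small $\varepsilon$ it is univalent in $\D$, because $\Re\chi_\varepsilon'>0$ there.

Hence $\varphi\circ\chi_\varepsilon\in\U[F]$. Its derivative at $\sigma\in F$ is $(1+\varepsilon/2)\varphi'(\sigma)>1$, and its boundary values on $\UC\setminus F$ lie in $\D$. So its Denjoy--Wolff point is not on $\UC$. Now let $\varepsilon\to0$.
\end{proof}

We come to the main step.

\begin{lemma}\label{LM_main}
Let $\tau\in\D$, $\varphi\in\U_\tau[F]\setminus\{\id_\D\}$, $\sigma_1\in F$ and $\varepsilon>0$. There is a family $(\psi_{s,t})_{0\le s\le t\le1}\subset\U_\tau[\{\sigma_1\}]$ satisfying EF1 and EF2 such that
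$$
\psi_{0,1}=\varphi,\qquad\psi_{s,t}'(\sigma_1)=\varphi'(\sigma_1)^{t-s},\qquad|\psi_{0,t}(\sigma)-\sigma|\le\varepsilon\quad\text{for all }\sigma\in F.
$$
\end{lemma}

\begin{proof}
After conjugation by an automorphism we may assume that $\tau=0$. Number the points of $F$ counter-clockwise as $\sigma_1,\dots,\sigma_n$, and put $\sigma_{n+1}:=\sigma_1$.

\smallskip\noindent\textit{Step 1: intermediate domains.}
Call a simply connected domain $U$ \textsl{intermediate} if $\varphi(\D)\subset U\subset\D$. Let $f_U$ map $\D$ conformally onto $U$, with $f_U(0)=0$ and $f_U'(0)>0$, and put $g_U:=f_U^{-1}\circ\varphi$. Thus $g_{\varphi(\D)}$ is a rotation and $g_\D=\varphi$. We write $U_m\to U$ if $f_{U_m}\to f_U$; then also $g_{U_m}\to g_U$. Since $f_U\circ g_U=\varphi$, Lemmas~\ref{LM_chain} and~\ref{LM_cont} show that each $\sigma_j$ is a regular contact point of $g_U$, and that $g_U(\sigma_j)$ and $|g_U'(\sigma_j)|$ depend continuously on $U$.

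By a \textsl{path} we mean a continuous non-decreasing family of intermediate domains, indexed by a compact interval. Any two intermediate domains $U\subset V$ are joined by a path: apply Theorem~\ref{TH_cl} to $\psi:=f_V^{-1}\circ f_U$ and take $f_V(\psi_{x,1}(\D))$, $0\le x\le1$. If $n=1$, take any path from $\varphi(\D)$ to $\D$ and go to Step~4.

\smallskip\noindent\textit{Step 2: sectors.}
The curves $g_U([0,\sigma_j))$ meet only at the origin and leave it in counter-clockwise order. Their endpoints $g_U(\sigma_j)$ are distinct, because $f_U(g_U(\sigma_j))=\sigma_j$. So these curves cut $\D$ into Jordan domains $S_1(U),\dots,S_n(U)$, where $S_j(U)$ borders on the counter-clockwise arc from $g_U(\sigma_j)$ to $g_U(\sigma_{j+1})$. Let $\ell_j(U)$ be the length of this arc, and put
$$
S_j:=S_j(\D),\qquad e_j(U):=\ell_j(U)-\ell_j(\D).
$$
The functions $e_j$ are continuous, vanish at $\varphi(\D)$ and at $\D$, and satisfy $\sum_je_j\equiv0$. The map $f_U$ preserves orientation and carries the curves for $U$ onto those for $\D$. Therefore $f_U(S_j(U))=U\cap S_j$. This has two consequences for intermediate domains $U$ and $V$.

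\begin{itemize}
\item[(A)] \textit{The domain $U\cup S_j$ is intermediate.}
\item[(B)] \textit{If $U\subset V$ and $U\cap S_j=V\cap S_j$, then $e_j(U)\le e_j(V)$.}
\end{itemize}

Indeed, (A) holds because $U$ and $S_j$ are simply connected and their intersection is non-empty and connected. In (B), the map $f_V^{-1}\circ f_U$ takes $S_j(U)$ conformally onto $S_j(V)$, and it takes the two curves bounding $S_j(U)$ in $\D$ onto those bounding $S_j(V)$. By Carath\'eodory's Extension Theorem, it extends continuously to the arc of $S_j(U)$ and maps it onto the arc of $S_j(V)$. So Theorem~\ref{TH_L} applies.

\smallskip\noindent\textit{Step 3: filling the disk.}
Put $\delta:=\varepsilon/n$. We construct a path from $\varphi(\D)$ to $\D$ along which
\begin{equation}\label{EQ_inv}
e_k\ge-\delta\quad\text{for all }k=1,\dots,n.
\end{equation}

Suppose that we have reached a domain $U\ne\D$, so that not all sectors $S_k$ are contained in $U$. If $S_k\subset U$, then $e_k(U)\le0$, by (B) with $V=\D$. Since $\sum_ke_k(U)=0$, there is an index $j$ with
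$$S_j\not\subset U\qquad\text{and}\qquad e_j(U)\ge0.$$
Follow a path from $U$ to $U\cup S_j$, and stop as soon as $e_j=-\delta$ or the path ends. By~(B), the other $e_k$ do not decrease during this move. Hence~\eqref{EQ_inv} is preserved.

Starting from $\varphi(\D)$, repeat this move. At most $n$ moves reach the end of their path, since each of them absorbs a new sector. Every other move changes some $e_j$ by at least $\delta$. If there were infinitely many moves, the domains reached would converge to their union by Carath\'eodory's Kernel Theorem. All the $e_j$ would then converge along this sequence, which is impossible. So we arrive at $\D$ after finitely many moves.

\smallskip\noindent\textit{Step 4: parametrization.}
Along our path, $|g_U'(\sigma_1)|$ varies continuously from $1$ to $\varphi'(\sigma_1)>1$. For $0\le t<1$, let $U_t$ be the first domain at which it equals $\varphi'(\sigma_1)^t$, and let $U_1:=\D$. These domains increase with $t$. Put
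$$
\rho_t:=g_{U_t}(\sigma_1)/\sigma_1,\qquad f_t(z):=f_{U_t}(\rho_tz),\qquad\psi_{s,t}:=f_t^{-1}\circ f_s.
$$
The maps $\psi_{s,t}\in\U$ fix the origin and satisfy EF1 and EF2. Since $f_0=\varphi$ and $f_1=\id_\D$, we have $\psi_{0,1}=\varphi$ and $\psi_{0,t}=g_{U_t}/\rho_t$. Thus $\psi_{0,t}$ has a BRFP at $\sigma_1$ with derivative $\varphi'(\sigma_1)^t$. By Lemma~\ref{LM_chain}, $\psi_{s,t}$ has a BRFP there with derivative $\varphi'(\sigma_1)^{t-s}$.

Finally, $\psi_{0,t}(\sigma_j)$ is obtained from $\sigma_j$ by rotation through the angle
$$\sum_{k<j}e_k(U_t)=-\sum_{k\ge j}e_k(U_t),\qquad 2\le j\le n.$$
By~\eqref{EQ_inv}, this angle lies between $-n\delta$ and $n\delta=\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH_emb}}
We may assume that $\varphi\ne\id_\D$.

\medskip\noindent\textbf{Case (a): $F$ is non-empty.}
Fix $\sigma_1\in F$. Take the maps $\varphi_m$ from Lemma~\ref{LM_appr}, and let $\tau_m\in\D$ be their fixed points. Every limit point $\zeta$ of $(\tau_m)$ satisfies $h_\zeta\circ\varphi\le h_\zeta$. Hence $\tau_m\to\tau$; this is the well-known continuity of the Denjoy--Wolff point.

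Let $(\psi^m_{s,t})$ be the family given by Lemma~\ref{LM_main} for $\varphi_m$ and $\varepsilon=1/m$, and put $A_m:=\varphi_m'(\sigma_1)$. By Theorem~\ref{TH_J},
\begin{equation}\label{EQ_two}
h_{\tau_m}\circ\psi^m_{s,t}\le h_{\tau_m},\qquad h_{\sigma_1}\circ\psi^m_{s,t}\le A_m^{t-s}\,h_{\sigma_1}.
\end{equation}
For $s\le u\le t$, apply Lemma~\ref{LM_est} to $\psi^m_{u,t}$ at the point $\psi^m_{s,u}(z)$. Together with~\eqref{EQ_two}, it gives
\begin{equation}\label{EQ_Lip}
|\psi^m_{s,t}(z)-\psi^m_{s,u}(z)|\le\frac{8A_m(A_m^{t-u}-1)}{|\sigma_1-\tau_m|^2}\,h_{\sigma_1}(z)\le C\,(t-u)\,h_{\sigma_1}(z).
\end{equation}
Here $C$ does not depend on $m$, because $A_m\to\varphi'(\sigma_1)$ and $\tau_m\to\tau\ne\sigma_1$.

For $z$ in a compact set, the functions $\psi^m_{s,t}(z)$ are equicontinuous in $z$, being bounded and holomorphic. They are equicontinuous in $t$ by~\eqref{EQ_Lip}. They are equicontinuous in $s$ because $\psi^m_{s,t}=\psi^m_{u,t}\circ\psi^m_{s,u}$ and $|\psi^m_{s,u}(z)-z|\le C(u-s)h_{\sigma_1}(z)$. By the Arzel\`a--Ascoli Theorem, we may assume that $\psi^m_{s,t}\to\varphi_{s,t}$ for all $0\le s\le t\le1$.

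The limits map $\D$ into $\D$. Indeed, if $w:=\varphi_{s,t}(z)$ were on $\UC$, then~\eqref{EQ_two} would force $\overline\tau w=1=\overline{\sigma_1}w$, although $\tau\ne\sigma_1$. Hence EF1 and EF2 pass to the limit, and~\eqref{EQ_Lip} gives EF3. So $(\varphi_{s,t})$ is an evolution family, with $\varphi_{0,1}=\varphi$.

Let $\sigma\in F$. Lemma~\ref{LM_cont}, applied to $\varphi_m=\psi^m_{t,1}\circ\psi^m_{0,t}$, shows that
$$\varphi_{0,t}(\sigma)=\lim_{m\to\infty}\psi^m_{0,t}(\sigma)=\sigma.$$
By Lemma~\ref{LM_chain}, $\sigma$ is therefore a BRFP of every $\varphi_{0,t}$, and then of every $\varphi_{s,t}$. Passing to the limit in~\eqref{EQ_two}, we also get
\begin{equation}\label{EQ_lim}
h_\tau\circ\varphi_{s,t}\le h_\tau,\qquad\varphi_{s,t}'(\sigma_1)\le\varphi'(\sigma_1)^{t-s}.
\end{equation}
Thus $(\varphi_{s,t})\subset\U_\tau[F]$.

\medskip\noindent\textbf{Case (b): $F$ is empty.}
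Only a change of normalization is needed. If $(a_t)$ is a one-parameter group of automorphisms of $\D$ and $(\psi_{s,t})$ is an evolution family, then the maps $\varphi_{s,t}:=a_t\circ\psi_{s,t}\circ a_s^{-1}$ also form an evolution family~\cite[Lemma~2.8]{CDG10}. We use it for $0\le s\le t\le1$, with $\psi_{0,1}=\psi:=a_1^{-1}\circ\varphi$, so that $\varphi_{0,1}=\varphi$.

If $\tau\in\D$, we may assume that $\tau=0$. Choose rotations $a_t$ with $\psi'(0)>0$, and take $(\psi_{s,t})$ from Theorem~\ref{TH_cl}. Then every $\varphi_{s,t}$ fixes $\tau$.

If $\tau\in\UC$, choose $(a_t)$ fixing $\tau$, with $a_1(0)=\varphi(0)$. Then $\psi\in\U_0[\{\tau\}]$. Take $(\psi_{s,t})$ from Case~(a), or the trivial family if $\psi=\id_\D$. By the second inequality in~\eqref{EQ_lim},
$$
\varphi_{s,t}'(\tau)\le\big(a_1'(\tau)\,\psi'(\tau)\big)^{t-s}=\varphi'(\tau)^{t-s}\le1,
$$
so $\varphi_{s,t}\in\U_\tau[\emptyset]$. This proves Theorem~\ref{TH_emb}, and with it Theorem~\ref{TH_main}.\qed

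\section{Infinitely many fixed points}\label{S_countable}

The papers~\cite{G1,G2} deal with finite sets $F$. Estimate~\eqref{EQ_Lip} involves only one point of $F$, and so this restriction can be removed.

\begin{theorem}
Theorems~\ref{TH_main} and~\ref{TH_emb} also hold for every countable set $F\subset\UC$.
\end{theorem}

\begin{proof}
Exhaust $F$ by increasing finite sets $F_m$ that contain a given point $\sigma_1$. Let $\varphi\in\U_\tau[F]\setminus\{\id_\D\}$. By Lemma~\ref{LM_appr}, there is $\varphi_m\in\U[F_m]\setminus\{\id_\D\}$ with a fixed point in $\D$ such that $|\varphi_m(z)-\varphi(z)|\le1/m$ for $|z|\le1-1/m$ and $|\varphi_m'-\varphi'|\le1/m$ on $F_m$. Apply Lemma~\ref{LM_main} to $\varphi_m$ and $F_m$ with $\varepsilon=1/m$. Each $\sigma\in F$ belongs to $F_m$ for all large $m$, so the argument of Case~(a) goes through unchanged. The argument of Sect.~\ref{S_reform} applies as well, since it discards only one null set of times for each point of $F\cup\{\tau\}$.
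\end{proof}

\end{document}
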